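# An elementary proof of Klein's Poincaré submersion theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein's two theorems on Poincaré submersions rest on the Quinn–Gottlieb–Klein fibration theorem. We prove both directly, using only ordinary homology. Duality in the first theorem follows from a zigzag of three explicit module maps. Duality in the second follows from one filtered chain map and its mapping cone. We also supply a finiteness argument that the corrected statement of the second theorem requires.

## 1. Introduction

Spaces have the homotopy type of CW complexes, and coefficients are integral unless shown. A *Poincaré space* of dimension $d$ is a space $X$ with an infinite cyclic local system $\mathcal L$ and a class $[X]\in H_d(X;\mathcal L)$ such that
$$[X]\cap- : H^*(X;\mathcal A)\to H_{d-*}(X;\mathcal L\otimes\mathcal A)$$
is an isomorphism for every local system $\mathcal A$. Our cap product evaluates on front faces, so $x\cap(a\cup b)=(x\cap a)\cap b$ on the chain level.

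Throughout, $f:X\to P$ is a map of connected, finitely dominated Poincaré spaces of dimensions $d$ and $p$. We write $F$ for its homotopy fibre, and put $\pi=\pi_1X$ and $m=d-p$. We prove the two main theorems of [K2].

**Theorem A.** *Suppose that $P=B\pi$ and that $f$ classifies the universal cover. Then $F$ is a homotopy finite Poincaré space of dimension $m$ if and only if every homotopy group of $X$ is finitely generated.*

For the second theorem, let $X$ and $P$ be oriented and make $f$ a fibration. Suppose we have a decomposition $P\simeq P_0\cup D^p$ with $\dim P_0<p$; one exists if $P$ is simply connected [W, Theorem 2.4]. Put $X_0=f^{-1}(P_0)$. Klein's class $x_f$ is the image of $[X]$ under
$$H_d(X)\to H_d(X,X_0)\cong H_d(D^p\times F,S^{p-1}\times F)\cong H_m(F).$$

**Theorem B.** *Suppose that $X$ and $P$ are oriented and that $f$ is $2$-connected, so that $F$ is simply connected. Consider the conditions:*

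1. *$H_i(F)=0$ for all large $i$.*
2. *$F$ is homotopy finite.*
3. *$F$ is a Poincaré space.*
4. *$x_f\cap-:H^*(F)\to H_{m-*}(F)$ is an isomorphism.*

*Conditions (2) and (3) are equivalent and imply (1). They are equivalent to (4) whenever $x_f$ is defined. They are equivalent to (1) if every homotopy group of $X$ is finitely generated. In particular, all four are equivalent if $X$ is simply connected.*

The hypothesis on $\pi_*X$ is the one added to [K2] in June 2005, following a counterexample of Hillman.

### Previous proofs

Klein deduces duality for $F$ from the fibration theorem: in a fibration of finitely dominated spaces, the total space is Poincaré if and only if the base and fibre are. This was announced by Quinn [Q], proved by Gottlieb using manifold techniques [G2], and proved by Klein using dualizing spectra of topological groups [K1]. There are now $\infty$-categorical proofs and generalizations; see [HKK, Theorem 4.3.12]. That route is short once one has parametrized spectra, their duality theory, and the comparison with the definition above. Casson's [C, Lemma 1.1] overlaps with Theorem B when $P$ is a sphere.

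For Theorem A, the most elementary earlier route I know is the homological argument of Barge [Ba], extended to local coefficients by Hillman and Kochloukova ([HK]; see [Hi, Theorem 4.1]). It applies to more general covers. It uses coinduced modules and the spectral sequence of the covering, and identifies the resulting isomorphisms with cap products.

### What is new

The theorems are Klein's, apart from the small extension of (4) to non-simply connected $X$. The contribution is the following proofs.

* **Theorem A (§3).** Three explicit maps show that $H_*(F)$ is free of rank one over $H^*(F)$. This duality argument uses no spectral sequence. The maps are visibly linear over the cochain algebra, so no identification of products is needed afterwards.
* **Theorem B (§§4–5).** We cap with a fundamental cycle of $X$ lying over the $p$-skeleton of $P$, and inspect two entries in the spectral sequence of the mapping cone. This replaces the fibration theorem. It needs no manifolds, Spivak fibrations or spectra.
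* **Finiteness (§6).** The proof of $(1)\Rightarrow(2)$ in [K2] uses the homotopy exact sequence, and so needs the groups $\pi_iP$ to be finitely generated. This is automatic when $X$ is simply connected, but it is not among the corrected hypotheses in general. We prove the implication without it.

We do not reprove the general fibration theorem. The saving comes from using two things given here: the base is already Poincaré, and the fibre is simply connected.

## 2. Standard facts

"$H_*(Y)$ is finitely generated" refers to the direct sum over all degrees. We use three textbook facts about a simply connected space $Y$.

**(F1)** All $\pi_iY$ are finitely generated if and only if all $H_i(Y)$ are (Serre; see [S, §9.6]).

**(F2)** $Y$ is homotopy finite if and only if $H_*(Y)$ is finitely generated [Ha, Proposition 4C.1].

**(F3)** Let $R$ be $\mathbb Z$ or a field. If $H_*(Y;R)$ is finitely generated, then $C_*(Y;R)$ is chain homotopy equivalent to a bounded complex of finitely generated free modules. Hence $C^*(Y;R)\otimes_RM\to C^*(Y;M)$ is a quasi-isomorphism for every $R$-module $M$.

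**Lemma 1.** *Let $Y$ be simply connected and let $z\in H_m(Y)$. If $z\cap-:H^*(Y)\to H_{m-*}(Y)$ is an isomorphism, then $Y$ is a homotopy finite Poincaré space of dimension $m$.*

*Proof.* Represent $z$ by a cycle. Every chain $z\cap a$ lies in the finitely generated subcomplex spanned by the faces of its simplices. So $H_*(Y)$ is finitely generated, and (F2) applies. By (F3), the quasi-isomorphism $z\cap-$ is a chain homotopy equivalence, and tensoring it with $M$ gives duality with any coefficients $M$. ∎

## 3. Proof of Theorem A

Here $F$ is the universal cover of $X$. The group $\pi$ is finitely generated because $X$ is finitely dominated. So "only if" follows from (F1).

Conversely, suppose all $\pi_iX$ are finitely generated. Then so is each $H_i(F)=H_i(X;\mathbb Z\pi)$, and these groups vanish for $i>d$ by duality. Thus (F3) applies to $F$. By Lemma 1, it suffices to show that $H_*(F)$ is a free $H^*(F)$-module on one generator of degree $m$.

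Let $C$ and $C^*$ be the singular chains and cochains of $F$. For a complex $D$ of $\mathbb Z\pi$-modules, put
$$D^c=\{\theta\in\operatorname{Hom}(D,\mathbb Z):\ \text{for each }x,\ \theta(gx)=0\text{ for all but finitely many }g\in\pi\}.$$
Sending $\theta$ to $x\mapsto\sum_g\theta(g^{-1}x)g$ identifies $D^c$ with $\operatorname{Hom}_{\mathbb Z\pi}(D,\mathbb Z\pi)$.

Since $B\pi$ is finitely dominated, there is a resolution $\varepsilon:W\to\mathbb Z$ of finite length by finitely generated projective $\mathbb Z\pi$-modules [Br, §VIII.6]. Give $W\otimes C$ the diagonal action. Let $\omega:\pi\to\{\pm1\}$ be the orientation character of $X$, and let $\xi\in C_d$ be a lift of a fundamental cycle. Consider the maps
$$C\ \xleftarrow{\ \alpha\ }\ C^c\ \xrightarrow{\ \beta\ }\ (W\otimes C)^c\ \xleftarrow{\ \gamma\ }\ W^c\otimes C^*$$
given by
$$\alpha(\varphi)=\sum_g\omega(g)\,(g\xi)\cap\varphi,\qquad \beta(\varphi)(w\otimes x)=\varepsilon(w)\varphi(x),\qquad \gamma(\psi\otimes a)(w\otimes x)=\psi(w)a(x).$$
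The sum is finite because $\varphi\in C^c$.

All four complexes are right modules over $C^*$. It acts on the first by cap product, and on the others by cup product in the variable $x\in C$. The formulas show that the three maps are $C^*$-linear. Each induces an isomorphism on homology, as we now check.

**The map $\alpha$.** Identify $C^c$ with $C^*(X;\mathbb Z\pi)$ as above. Identify $C_*(X;\mathcal L\otimes\mathbb Z\pi)$ with $C$ by $x\otimes1\otimes g\mapsto\omega(g)g^{-1}x$. Then $\alpha$ is the duality map $[X]\cap-$ of $X$.

**The map $\beta$.** It is induced by $\varepsilon\otimes1:W\otimes C\to C$. This is a quasi-isomorphism of nonnegative complexes of free $\mathbb Z\pi$-modules, hence a chain homotopy equivalence over $\mathbb Z\pi$.

**The map $\gamma$.** It is defined, naturally and additively, for any bounded complex $W$ of finitely generated projectives. By the five lemma and induction on length, we may assume that $W$ is a single module. By additivity, we may assume that $W=\mathbb Z\pi$.

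The source is then $\bigoplus_\pi C^*$. The target is identified with $C^*(F;\bigoplus_\pi\mathbb Z)$ by sending $\theta$ to $x\mapsto(\theta(g\otimes gx))_g$. In these terms, $\gamma$ is the automorphism $(a_g)\mapsto(a_g\circ g)$ followed by the canonical map
$$\textstyle\bigoplus_\pi C^*\to C^*(F;\bigoplus_\pi\mathbb Z).$$
This is a quasi-isomorphism by (F3).

Finally, $W^c$ is a bounded complex of free abelian groups. By duality for $B\pi$, its cohomology $H^*(B\pi;\mathbb Z\pi)$ is $\mathbb Z$ in degree $p$ and zero otherwise. So the cohomology of $W^c\otimes C^*$ is free over $H^*(F)$ on one generator of degree $p$. The zigzag carries this generator to a free generator of $H_*(F)$ of degree $d-p$. ∎

## 4. Duality for the fibre

From now on we assume the hypotheses of Theorem B. In particular $\pi_1P=\pi$.

Choose a simplicial model in which $f$ is a fibre bundle, for instance a minimal fibration [M, §§10–11], and use normalized chains. Filter $X$ by the preimages $X^{(s)}$ of the skeleta of $P$. This gives the Serre spectral sequences, with coefficients in any local system $\Lambda$ on $P$:
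$$E^1_{s,t}=C_s(P;H_t(F;\Lambda)),\qquad E_1^{s,t}=C^s(P;H^t(F;\Lambda)).$$

We recall their standard cap product pairing. A chain in $X^{(q)}$, capped with a cochain vanishing on $X^{(s-1)}$, lies in $X^{(q-s)}$. On the first pages, the induced pairing is the cap product of the base combined with that of the fibre:
$$(\sigma\otimes y)\cap c=\pm\,\sigma|_{[s,\dots,q]}\otimes\big(y\cap c(\sigma|_{[0,\dots,s]})\big).\tag{$*$}$$
The sign depends only on degrees. To verify $(*)$, pull back along the $q$-simplex $\sigma$. The bundle becomes $\Delta^q\times F$, the coefficients become constant, and $(*)$ is the cross product formula
$$(\sigma\times y)\cap(e\times a)=\pm(\sigma\cap e)\times(y\cap a).$$
This holds on normalized chains because the shuffle map is a coalgebra map and is split by the Alexander–Whitney map [EM, §17].

**The fundamental class.** In the integral homology spectral sequence, duality for $P$ gives
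$$E^2_{s,t}\cong H^{p-s}(P;H_t(F)).$$
This vanishes for $s>p$, so $[X]$ is represented by a cycle $\xi$ in $X^{(p)}$. The class of $\xi$ in $E^2_{p,m}$ is $[P]\otimes z$ for a unique $\pi$-invariant element
$$z\in H_m(F).$$
No finiteness of $F$ has been used so far.

**Proposition 2.** *Let $R$ be $\mathbb Z$ or a field. If $H_*(F;R)$ is finitely generated, then*
$$\phi_t=z\cap-:H^{m-t}(F;R)\to H_t(F;R)$$
*is an isomorphism for every integer $t$.*

*Proof.* Put $\Lambda=R\pi$, $A_n=C^{d-n}(X;\Lambda)$ and $B_n=C_n(X;\Lambda)$. Choose the signs in the differential of $A$ so that
$$\Phi=\xi\cap-:A\to B$$
is a chain map. By duality for $X$, it is a quasi-isomorphism.

Let $A(s)$ consist of the cochains vanishing on $X^{(p-s-1)}$, and let $B(s)$ consist of the chains in $X^{(s)}$. These increasing filtrations are finite in each degree, and $\Phi$ preserves them.

By (F3), $H^*(F;\Lambda)=H^*(F;R)\otimes_R\Lambda$. Also $H_s(P;M\otimes_R\Lambda)=H_s(\widetilde P;M)$, naturally in the $R\pi$-module $M$, where $\widetilde P$ is the universal cover. Hence
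$$E^2_{s,t}(A)=H^{p-s}(P;H^{m-t}(F;\Lambda))\ \xrightarrow[\cong]{\ [P]\cap-\ }\ H_s(\widetilde P;H^{m-t}(F;R)),$$
$$E^2_{s,t}(B)=H_s(\widetilde P;H_t(F;R)).$$
Under these identifications, $(*)$ shows that $E^2(\Phi)$ is, up to sign, the map induced by the coefficient homomorphism $\phi_t$. In particular, both pages vanish for $s<0$, and the map at $(0,t)$ is $\pm\phi_t$.

We finish with a variant of Zeeman's comparison argument [Z]. Let $K_n=B_n\oplus A_{n-1}$ be the mapping cone of $\Phi$, filtered by
$$K(s)_n=B(s)_n\oplus A(s-1)_{n-1}.$$
Because of the shift, $\Phi$ contributes nothing to $d^0$, and each row of $E^1(K)$ is the mapping cone of $E^1(\Phi)$ on that row. So there are long exact sequences
$$\cdots\to E^2_{s+1,t}(K)\to E^2_{s,t}(A)\to E^2_{s,t}(B)\to E^2_{s,t}(K)\to\cdots.\tag{$**$}$$
Thus $E^2(K)$ vanishes for $s<0$. Moreover $E^\infty(K)=0$, since $K$ is acyclic.

We induct on $t$. For $t\ll0$, both the source and the target of $\phi_t$ vanish. Suppose that $\phi_{t'}$ is an isomorphism for all $t'<t$. By $(**)$, all rows of $E^2(K)$ below row $t$ vanish.

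For $r\ge2$, a differential $d^r$ entering $(0,t)$ or $(1,t)$ comes from a lower row. One leaving either position lands in a negative column. Both entries therefore survive to $E^\infty$, so
$$E^2_{0,t}(K)=E^2_{1,t}(K)=0.$$
Now $(**)$ with $s=0$ says that $\phi_t$ is an isomorphism. ∎

## 5. Proof of Theorem B

Proposition 2 with $R=\mathbb Z$, followed by Lemma 1, gives $(2)\Rightarrow(3)$, with fundamental class $z$ and dimension $m$. Lemma 1 gives $(3)\Rightarrow(2)$ and $(4)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is clear.

**$(2)\Rightarrow(4)$.** By Proposition 2, $H_m(F)=\mathbb Zz$. Let $\ell$ be a prime. Since $\dim P_0<p$ and $H_t(F;\mathbb F_\ell)=0$ for $t>m$, the Serre spectral sequence gives $H_d(X_0;\mathbb F_\ell)=0$. Hence
$$H_d(X;\mathbb F_\ell)\to H_d(X,X_0;\mathbb F_\ell)$$
is injective, and $x_f$ is nonzero modulo $\ell$. This holds for every $\ell$, so $x_f=\pm z$.

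**$(1)\Rightarrow(2)$.** Assume all $\pi_iX$ are finitely generated. If all $\pi_iP$ are too, then so are all $\pi_iF$, and (F1) and (F2) finish the proof, as in [K2]. This covers simply connected $X$, since (F1) then applies to both $X$ and $P$. The general case is proved next.

## 6. Finiteness without a hypothesis on $\pi_*P$

The following lemma uses the action of the loop space on the fibre, in the spirit of Gottlieb's work on evaluation subgroups [G1].

**Lemma 3.** *Let $R$ be $\mathbb Z$ or a field. Let $F\to E\to B$ be a fibration with $E$ and $B$ simply connected and with each $H_i(E;R)$ finitely generated. Suppose that $H_i(F;R)=0$ for $i>n$, and that $H_n(F;R)$ has a direct summand $Ry\cong R$. Then $H_*(F;R)$ is finitely generated.*

*Proof.* Coefficients are in $R$ unless shown. The spaces $F$ and $\Omega=\Omega B$ are connected. Let $\mu:\Omega\times F\to F$ be the action. Up to homotopy, it restricts to the identity on $F$, and on $\Omega$ to the fibre inclusion $j$ of the fibration $\Omega\to F\to E$.

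Suppose the conclusion fails, and let $k\ge1$ be least such that $H=H_k(F)$ is not finitely generated. We show that $j_*:H_k(\Omega)\to H$ has finitely generated cokernel and image, which is a contradiction.

*The cokernel.* The relative Serre spectral sequence
$$H_s(E,*;H_t(\Omega))\Rightarrow H_{s+t}(F,\Omega)$$
vanishes for $s<2$. So $H_{b+1}(F,\Omega)$ is finitely generated if $H_t(\Omega)$ is finitely generated for all $t<b$. Induction using the exact sequence
$$H_{b+1}(F,\Omega)\to H_b(\Omega)\to H_b(F)$$
shows that $H_b(\Omega)$ is finitely generated for $b<k$. Hence so is $H_k(F,\Omega)$, which contains the cokernel.

*The image.* By universal coefficients, choose $u\in H^k(F;H)$ that evaluates as the identity on $H$. Write
$$\mu^*u=j^*u\times1+1\times u+\rho.$$
The class $\rho$ vanishes on $\Omega\vee F$, so it comes from $H^k(\Omega\times F,\Omega\vee F;H)$. By Künneth, this pair has finitely generated homology in degrees at most $k$. Its $k$th cohomology therefore commutes with direct limits of coefficients, as homology always does.

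The direct limit of $H/N$ over the finitely generated submodules $N\subset H$ is zero. We can thus choose such an $N$ for which both $\rho$ and $y\cap u$ vanish with coefficients in $H/N$.

Let $v\in H_k(\Omega)$. The class $\mu_*(v\times y)$ is zero, since it has degree $k+n>n$. So in $H_n(F;H/N)$ we have
$$0=\mu_*(v\times y)\cap u=\mu_*\big((v\times y)\cap(j^*u\times1+1\times u)\big)=\pm\,y\otimes[j_*v].$$
The term $1\times u$ contributes nothing because $y\cap u=0$. Now $H_n(F)\otimes_R(H/N)$ injects into $H_n(F;H/N)$, and $Ry$ is a free summand of $H_n(F)$. Hence $j_*v\in N$, and the image is finitely generated. ∎

**End of the proof of Theorem B.** Assume (1), and that all $\pi_iX$ are finitely generated. Passing to universal covers gives a fibration
$$F\to\widetilde X\to\widetilde P,$$
and each $H_i(\widetilde X)$ is finitely generated by (F1).

Over a field $R$, the top nonzero homology group of $F$ has a summand $R$. So Lemma 3 applies, and Proposition 2 gives
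$$H_i(F;R)=0\quad(i>m),\qquad H_m(F;R)=Rz\ne0.$$

For $i\ge m$ and any prime $\ell$, the group $\operatorname{Tor}(H_i(F),\mathbb F_\ell)$ is a quotient of $H_{i+1}(F;\mathbb F_\ell)=0$. Thus $H_i(F)$ is torsion-free and embeds in $H_i(F;\mathbb Q)$. It follows that $H_i(F)=0$ for $i>m$, and that $\mathbb Zz\subset H_m(F)\subset\mathbb Qz$. Since $z$ is nonzero modulo every prime, $H_m(F)=\mathbb Zz$.

Lemma 3 now applies with $R=\mathbb Z$. So $H_*(F)$ is finitely generated, and $F$ is homotopy finite by (F2). ∎
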